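\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=1.25in,top=1in,right=1.25in,bottom=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sss}{S^2\times S^2}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bc}{\mathbb C}
\newcommand{\cs}{\mathbin{\#}}
\newcommand{\cptwo}{\bc P^2}
\newcommand{\cptwobar}{\smash{\overline{\bc P}^2}}

\title[Large stabilization distance in $S^2\times S^2$]{Smoothly knotted
surfaces of large stabilization distance in $S^2\times S^2$ and in every
once-stabilized $4$-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

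\begin{document}

\begin{abstract}
For every $k$ we give an explicit pair of topologically isotopic projective
planes in $\sss$ that need exactly $k$ internal stabilizations to become
smoothly isotopic. We also determine exactly which sums with unknotted
projective planes make them isotopic. Thus there is no bound on either
orientable or non-orientable stabilization in $\sss$, and the same holds in
every rational surface other than $\cptwo$. The argument needs no exotic
$4$-manifold and no non-vanishing Seiberg--Witten invariant. As a result it
applies to an arbitrary closed, oriented $4$-manifold after a single sum with
$\sss$, where it gives topologically isotopic surface links, with a fixed number
of components, that survive any given number of stabilizations of every
component.
\end{abstract}
\maketitle

\section{Introduction}

We begin with the definitions and the statements, and then compare them with
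earlier work. Manifolds and surfaces are smooth, and $4$-manifolds are connected
and oriented.

\begin{definition}
A \emph{surface} in a $4$-manifold is a closed, connected, $2$-dimensional
submanifold, which need not be orientable. A \emph{link} is a finite disjoint
union of surfaces. Two links are \emph{isotopic} if a smooth ambient isotopy
carries one onto the other, and \emph{topologically isotopic} if a topological
ambient isotopy does.
\end{definition}

For a surface $F$ put $h(F)=2-\chi(F)$, and let $e(F)$ be the normal Euler
number. Both numbers add under connected sum. Let $T^2\subset S^4$ be the
unknotted torus, and let $P_\pm\subset S^4$ be the unknotted projective planes,
labeled so that $e(P_\pm)=\pm2$.

\begin{definition}
For a surface $K\subset S^4$, let $F\cs K$ denote the surface obtained by
summing $K$ to $F$ in a small ball. We call $F\cs T^2$ an \emph{internal
stabilization} of $F$, and $F\cs P_\pm$ a \emph{non-orientable stabilization}.
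The \emph{internal stabilization distance} $\delta(F,F')$ is the least $g$ for
which $F\cs gT^2$ and $F'\cs gT^2$ are isotopic. The \emph{weight} of $K$ is
\[
w(K)=\tfrac14\bigl(2h(K)-e(K)\bigr).
\]
\end{definition}

The weight is additive, with $w(T^2)=w(P_-)=1$ and $w(P_+)=0$. There are two
main theorems. The first is an exact computation.

\begin{theorem}\label{TA}
Let $Z$ be $\sss$ or $\cptwo\cs\cptwobar$. For every $k\ge0$ there are
projective planes $\Sigma_k,\Sigma_k'\subset Z$ with the following properties.
\begin{enumerate}
\item They are topologically isotopic and have simply-connected complements.
\item If $K$ and $K'$ are any surfaces in $S^4$, and $\Sigma_k\cs K$ is isotopic
to $\Sigma_k'\cs K'$, then $w(K)\ge k$.
\item If $K=gT^2\cs pP_+\cs qP_-$, then $\Sigma_k\cs K$ is isotopic to
$\Sigma_k'\cs K$ if and only if $g+q\ge k$.
\end{enumerate}
In particular, $\delta(\Sigma_k,\Sigma_k')=k$.
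\end{theorem}

\begin{remark}
In $\sss=\bc P^1\times\bc P^1$ the surfaces are
\[
\Sigma_k=\{y=x^{2k+1}\}\cs P_+ \quad\text{and}\quad
\Sigma_k'=\{x=y^{2k+1}\}\cs P_+ .
\]
Adding copies of $P_+$ gives pairs at distance exactly $k$ in every
non-orientable genus.
\end{remark}

The second theorem makes no assumption on the fundamental group, the
intersection form, or the smooth structure of the ambient manifold.

\begin{theorem}\label{TB}
Let $X$ be any closed $4$-manifold and put $b=\min\{b^+(X),b^-(X)\}$. For every
$n$ there are topologically isotopic links in $X\cs(\sss)$, each consisting of a
projective plane and $b$ orientable surfaces, that are still not isotopic after
up to $n$ internal stabilizations of every component. If $b=0$, then every
$k\ge 0$ is the internal stabilization distance between two topologically
isotopic projective planes in $X\cs(\sss)$.
\end{theorem}

\begin{corollary}\label{rational}
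In every rational surface other than $\cptwo$, every positive integer is the
internal stabilization distance between two topologically isotopic surfaces.
\end{corollary}

\begin{corollary}\label{universal}
For every surface $K\subset S^4$, orientable or not and knotted or not, there
are topologically isotopic surfaces in $\sss$ that are not isotopic after
summing with $K$.
\end{corollary}

With one more copy of $\sss$ the examples may be taken to be orientable.

\begin{theorem}\label{TC}
Let $X$ and $b$ be as in Theorem~\ref{TB}. For every $n$ there are topologically
isotopic links in $X\cs2(\sss)$, each consisting of a sphere and $b$ orientable
surfaces, that are still not isotopic after up to $n$ internal stabilizations of
every component.
\end{theorem}

\subsubsection*{Prior Results}
Baykur and Sunukjian proved that exotically knotted surfaces become isotopic
once enough tubes are added. They found that one tube suffices for many known
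constructions and asked whether one is always enough, \cite{BS}. For surfaces
with boundary in the $4$-ball, Juh\'asz and Zemke obtained lower bounds from
link Floer homology, \cite{JZ}, and Guth found exotic disks at arbitrarily large
distance, \cite{Guth}. Hayden, Kang and Mukherjee found closed surfaces that
survive one stabilization in a manifold with boundary, \cite{HKM}.

Our starting point is the work of Auckly, \cite{Auckly}, who showed that the
distance is unbounded in closed manifolds. His surfaces are oriented and lie in
$X\cs N(\sss)$, where $X$ is simply-connected and $N$ depends on $X$. The basic
example is $K3\cs(\sss)$. The proof combines Baraglia's adjunction inequality
for diffeomorphisms, \cite{Bar}, with a supply of symplectic manifolds having
many basic classes. It requires $b^+$ to be even and at least four. It says
nothing about non-orientable surfaces or non-orientable stabilization, since the
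adjunction inequality needs an integral homology class. Konno, Mallick and
Taniguchi used the same inequality to find spheres that survive many
stabilizations in once-stabilized corks, \cite{KMT}.

Exotic non-orientable surfaces go back to Finashin, Kreck and Viro, \cite{FKV},
and Miyazawa found exotic projective planes in $S^4$, \cite{Miy}. The first
exotic projective planes related by an ambient diffeomorphism, as ours are,
appear in \cite{KMT}, in a manifold with $b_2=13$. We do not know of a previously
published example of closed, non-orientable, topologically isotopic surfaces in
a closed, simply-connected $4$-manifold that survive even one internal
stabilization.

Our only Seiberg--Witten input is a theorem of Konno on configurations of
oriented surfaces, \cite{Konno}, which extends work of Strle, \cite{Strle}. It
comes from wall crossing alone, so it holds for every smooth structure. We bring
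it to bear on a non-orientable surface by surgering the ambient manifold along a
one-sided curve of the surface. The resulting bound on $e-2h$ was suggested by
the inequalities of Levine, Ruberman and Strle for surfaces in homology
cobordisms and definite manifolds, \cite{LRS}. The idea that wall crossing with
large Dirac index yields unbounded complexity appears in the work of Morgan and
Szab\'o on $h$-cobordisms, \cite{MS}.

\begin{remark}
These results do not contain the theorem of \cite{Auckly}. There a single
topological isotopy class has infinite diameter, and the surfaces are related by
diffeomorphisms that are topologically isotopic to the identity. Here the Euler
number grows with the distance, and the diffeomorphisms we use act non-trivially
on homology. Also, the links in Theorems~\ref{TB} and~\ref{TC} are disconnected
when $X$ is indefinite. Our argument does not reach the two smallest
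$4$-manifolds.
\end{remark}

\begin{question}
Is the internal stabilization distance between topologically isotopic surfaces
bounded in $\cptwo$? Is it bounded in $S^4$?
\end{question}

\section{Basic Construction}\label{construction}

Homology has integer coefficients unless stated otherwise. We identify $H_2$
with $H^2$ in a closed $4$-manifold, and use one symbol for an oriented surface
and its class. The sum $F\cs K$ depends at most on a choice of local
orientations of the two surfaces. It is therefore well defined up to isotopy
when either surface is non-orientable.

Regard $Z$ as an $S^2$-bundle over $S^2$ with fiber $B$. Put $\epsilon=2$ for
the trivial bundle and $\epsilon=1$ for the twisted one. For each
$p\equiv\epsilon\pmod2$ there is a section $\Gamma_p$ of self-intersection $p$.
It is unique up to homotopy of sections, and hence up to isotopy. Put
\[
D=\Gamma_\epsilon,\qquad u=D-\epsilon B .
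\]
Then $D\cdot u=0$ and $u^2=-\epsilon$, and $u+D$ is characteristic.

There is an orientation-preserving diffeomorphism $\tau:Z\to Z$ that preserves
the oriented sphere $D$ and sends $u$ to $-u$. In $\sss$ take $D$ to be the
diagonal and let $\tau$ exchange the factors. In $\cptwo\cs\cptwobar$ take $D$
to be a line and let $\tau$ be the reflection in the exceptional sphere. With
$B'=\tau(B)$ we have
\begin{equation}\label{numbers}
B\cdot B'=2/\epsilon,\qquad u\cdot B=1,\qquad u\cdot B'=-1 .
\end{equation}
Define
\[
\Sigma_k=\Gamma_{4k+\epsilon}\cs P_+,\qquad \Sigma_k'=\tau(\Sigma_k).
\]
Since $\Gamma_{4k+\epsilon}=D+2kB$, both surfaces represent the mod two
reduction of $D$. A general fiber meets $\Sigma_k$ transversely in one point, so
the complements are simply-connected. For any surface $K\subset S^4$,
\begin{equation}\label{excess}
e(\Sigma_k\cs K)-2h(\Sigma_k\cs K)=\epsilon+4\bigl(k-w(K)\bigr).
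\end{equation}

We first construct the topological isotopy. Let $F$ be a projective plane, or a
sphere of non-zero self-intersection, in a closed, simply-connected
$4$-manifold $Y$, and let $E$ be its exterior. Then $\partial E$ is a rational
homology sphere. Since $H_3(Y,E)\cong H^1(F)=0$, the lattice $L=H_2(E)$ is the
kernel of $H_2(Y)\to H_2(Y,E)\cong H^2(F)$. For a sphere this is the orthogonal
complement of $F$. For a projective plane it consists of the classes whose mod
two intersection with $F$ vanishes.

\begin{lemma}\label{top}
Suppose that $E$ is simply-connected. Let $\rho$ be an orientation-preserving
diffeomorphism of $Y$ that preserves $L$ and acts trivially on $L^*/L$. If $F$
is a sphere, assume also that $\rho$ fixes its class. Then $F$ and $\rho(F)$ are
topologically isotopic, by an isotopy that is stationary near any chosen point
$y\notin F\cup\rho(F)$.
\end{lemma}

\begin{proof}
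Boyer proved that for a compact, simply-connected $4$-manifold bounded by a
rational homology sphere, every isometry of the intersection lattice $L$ acting
trivially on $L^*/L$ is induced by a homeomorphism that is the identity on the
boundary, \cite[Theorem 0.7 and Proposition 0.8]{Boyer}. Apply this to $E$ and
$\rho_*|_L$, and extend by the identity to a homeomorphism $\psi$ of $Y$. Then
$\psi_*=\rho_*$ on a subgroup of finite index in $H_2(Y)$, and hence on all of
$H_2(Y)$. The homeomorphism $\rho\psi^{-1}$ carries $F$ to $\rho(F)$ and acts
trivially on homology. By the theorem of Perron and Quinn it is topologically
isotopic to the identity, \cite{Perron,Quinn,GGHKP}.

Let $f_t$ be an isotopy from the identity with $f_1(F)=\rho(F)$. Following it by
an isotopy supported off $\rho(F)$, we may assume $f_1(y)=y$. The loop $f_t(y)$
is null-homotopic, so it equals $g_t(y)$ for a loop $g_t$ of diffeomorphisms
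based at the identity. The surfaces $g_t^{-1}f_t(F)$ all miss a ball about $y$,
and the isotopy extension theorem, \cite{EK}, gives the last assertion.
\end{proof}

For $F=\Sigma_k$ the lattice $L$ has the orthogonal basis $(2/\epsilon)D$, $u$.
The map $\tau$ fixes the first vector and negates the second. Since $u^2$ is
$-1$ or $-2$, it acts trivially on $L^*/L$. Thus $\Sigma_k$ and $\Sigma_k'$ are
topologically isotopic.

The smooth isotopies come from the following move.

\begin{lemma}\label{move}
The surfaces $\Gamma_{p+4}\cs P_-$ and $\Gamma_p\cs P_+$ are isotopic.
\end{lemma}

\begin{proof}
Trivialize the bundle over a disk $\Delta=\{|z|\le1\}$, with fiber coordinate
$\zeta\in\bc\cup\infty$. Let $f:[-1,1]\to[0,\infty]\subset\bc\cup\infty$ be
smooth and even, with $0<f(0)<\infty$. The formula
\[
(r,\theta)\longmapsto\bigl(re^{i\theta},\,f(r)e^{2i\theta}\bigr)
\]
is invariant under $(r,\theta)\mapsto(-r,\theta+\pi)$ and defines an embedded
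M\"obius band $M_f\subset\Delta\times S^2$. It is a graph over
$\Delta\setminus0$, and its core is a circle in the fiber over $0$.

If $f$ is finite and vanishes near $\pm1$, then $M_f$ is the flat disk
$\Delta\times0$ summed with an unknotted projective plane $P$. Indeed,
stereographic projection from $(0,0,1)$ takes the Veronese surface
\[
\Bigl\{\bigl(\sqrt3\,xv,\ \tfrac{\sqrt3}{2}v^2,\ \tfrac12(3x^2-1)\bigr):
x\in\R,\ v\in\bc,\ x^2+|v|^2=1\Bigr\}\subset S^4
\]
to the surface given by the same formula with $r\in\R$ and $f\equiv1/\sqrt3$.
Cutting off $f$ flattens this surface near the point at infinity.

Let $N$ be the union of $M_1$, the band with $f\equiv1$, and a section over the
complement of $\Delta$. Choose a finite function $f_0$ as above that vanishes on
$[\frac13,\frac12]$ and equals $1$ near $\pm1$. Put $f_t=(1-t)f_0+t$. The bands
$M_{f_t}$ give an isotopy between $N$ and $\Gamma\cs P$, where $\Gamma$ is the
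section obtained by replacing $f_0$ by zero on $[-\frac13,\frac13]$. In the same
way, the bands $M_{1/f_t}$ give an isotopy between $N$ and
$\Gamma'\cs\overline P$ for a section $\Gamma'$. The mirror image $\overline P$
occurs because in the coordinate $1/\zeta$ the band $M_{1/f_0}$ is parameterized
by $(re^{i\theta},f_0(r)e^{-2i\theta})$.

The two sections agree outside $\Delta$. Over $\Delta$, the section $\Gamma$
covers $\{|\zeta|<1\}$ with degree $2$, while $\Gamma'$ covers $\{|\zeta|>1\}$
with degree $-2$. Hence $\Gamma=\Gamma'+2B$ in homology, and
$\Gamma^2=(\Gamma')^2+4$. From
\[
\Gamma^2+e(P)=e(N)=(\Gamma')^2-e(P)
\]
we get $P=P_-$ and $\overline P=P_+$. Choosing the section outside $\Delta$ so
that $(\Gamma')^2=p$ finishes the proof.
\end{proof}

The next lemma supplies the feature that will distinguish $\Sigma_k$ from
$\Sigma_k'$.

\begin{lemma}\label{spheres}
Let $F$ be a non-orientable surface, and let $G$ be a sphere of
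self-intersection zero that meets $F$ transversely in one point. Then any
neighborhood of $F\cup G$ contains an embedded sphere that is disjoint from $F$
and represents $2G$.
\end{lemma}

\begin{proof}
Take two parallel copies of $G$ with the same orientation. Join their
intersection points with $F$ by an embedded arc in $F$. Since $F$ is
non-orientable, the arc may be chosen so that the two points have opposite signs
with respect to an orientation of $F$ along the arc. Tubing the copies together
along this arc respects their orientations and removes both points.
\end{proof}

Thus the complement of any stabilization of $\Sigma_k$ contains a sphere
representing $2B$, and the complement of any stabilization of $\Sigma_k'$
contains one representing $2B'$. We will show that the complement of a single
surface cannot contain both unless $e-2h\le\epsilon$.

\section{Distinguishing the surfaces}

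Call $c\in H_2(M)$ \emph{characteristic} if $c\cdot x\equiv x\cdot x\pmod2$ for
all $x\in H_2(M)$. Up to torsion, such a class is the first Chern class of a
$\mathrm{Spin}^c$ structure. We use the main theorem of \cite{Konno}.

\begin{theorem}[Konno {\cite[\S2.2]{Konno}}]\label{konno}
Let $M$ be a closed $4$-manifold with $b_1=0$, and let $c$ be characteristic
with $c^2>\sigma(M)$. Let $F_1,\dots,F_\ell$, with $\ell>b^+$, be oriented
surfaces with $F_i^2=0$ and $c\cdot F_i\ne0$. Let
$\mathcal P\subset[0,\infty)^\ell$ consist of those $t$ for which the surfaces
with $t_i>0$ are pairwise disjoint. Let $\pi$ be the orthogonal projection onto
a maximal positive-definite subspace $V\subset H_2(M;\R)$. Assume that
\begin{enumerate}
\item $\mathcal P$ is homeomorphic to $\R^{b^+}$, and
\item every continuous map $\Phi:\mathcal P\to V^*$ that satisfies
$\Phi(t)(\pi F_i)=c\cdot F_i$ whenever $t_i$ is sufficiently large has non-zero
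degree about the origin.
\end{enumerate}
Then $-\chi(F_i)\ge|c\cdot F_i|$ for at least one $i$.
\end{theorem}

Given a class $c$ and an oriented surface $C$ with $C^2>0$, let $m\ge0$ be the
least integer with
\begin{equation}\label{defm}
(2m+1)\,C^2-|c\cdot C|>\max\{0,-\chi(C)\},
\end{equation}
and put $\kappa(C,c)=4m(m+1)\,C^2$. This number depends only on $C^2$,
$c\cdot C$ and the genus of $C$, and it is non-decreasing in the genus.

\begin{proposition}\label{oriented}
Let $M$ be a closed $4$-manifold with $b^+=r+1$, where $r\ge0$. Let
$C_1,\dots,C_r$ be disjoint oriented surfaces of positive self-intersection. Let
$U$ and $U'$ be embedded spheres of self-intersection zero, disjoint from every
$C_j$, with $U\cdot U'>0$. If $c$ is characteristic and
$c\cdot U>0>c\cdot U'$, then
\[
c^2\le\sigma(M)+\sum_{j=1}^r\kappa(C_j,c).
\]
\end{proposition}

\begin{proof}
Surgery on loops that miss the surfaces and form a basis of $H_1(M)$ modulo
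torsion does not change the intersection form. We may therefore assume $b_1=0$.

For each $j$ blow up $p_j=C_j^2$ points in a small neighborhood of $C_j$, and
let $\mathcal E_j$ be the sum of the exceptional classes. Summing $C_j$, with
either orientation, to the exceptional spheres gives surfaces $F_j^\pm$ with the
genus of $C_j$ and classes
\[
F_j^\pm=\pm C_j-\mathcal E_j .
\]
Put $F_0^+=U$ and $F_0^-=-U'$. All $2r+2$ surfaces have self-intersection zero.
Those with different subscripts are disjoint, and $F_j^+\cdot F_j^-<0$ for every
$j$.

Let $m_j$ be the integer in \eqref{defm} for $C_j$, and put
$\tilde c=c+\sum_j(2m_j+1)\mathcal E_j$. This class is characteristic on the
blown-up manifold $\widetilde M$, and
\[
\tilde c^{\,2}-\sigma(\widetilde M)=c^2-\sigma(M)-\sum_{j=1}^r\kappa(C_j,c).
\]
For $j\ge1$ we have $\tilde c\cdot F_j^\pm=(2m_j+1)p_j\pm c\cdot C_j$. Together
with the hypothesis on $U$ and $U'$, this gives
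\begin{equation}\label{violate}
\tilde c\cdot F_j^\pm>\max\{0,-\chi(F_j^\pm)\}\qquad\text{for }0\le j\le r.
\end{equation}

We now check the two conditions of Theorem~\ref{konno}. The coordinates
$s_j=t_j^+-t_j^-$ identify $\mathcal P$ with $\R^{r+1}$. The classes
$v_j=F_j^+-F_j^-$ are orthogonal and have positive square, so we may take $V$ to
be their span. Then $\pi F_j^\pm=\pm\frac12v_j$. Given $\Phi$ as in the theorem,
put $x_j(s)=\Phi(s)(v_j)$. When $\pm s_j$ is large,
$x_j(s)=\pm2\,\tilde c\cdot F_j^\pm$, which has the sign of $s_j$. On the
boundary of a large cube, the straight-line homotopy from $x(s)$ to $s$
therefore misses the origin. So $\Phi$ has degree $\pm1$.

By \eqref{violate} the conclusion of Theorem~\ref{konno} fails. Hence
$\tilde c^{\,2}\le\sigma(\widetilde M)$, which is the stated inequality.
\end{proof}

A non-orientable surface in the complement of the configuration improves this
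inequality by $e-2h$.

\begin{proposition}\label{nonoriented}
Let $M$, $C_1,\dots,C_r$, $U$ and $U'$ be as in Proposition~\ref{oriented}. Let
$F$ be a non-orientable surface disjoint from all of these surfaces, with
$e(F)\ge h(F)$ and with $\pi_1(F)\to\pi_1(M)$ trivial. Suppose that
$v\in H_2(M)$ satisfies $v\cdot U>0>v\cdot U'$ and
\[
v\cdot x+F\cdot x\equiv x\cdot x\pmod2\qquad\text{for all }x\in H_2(M).
\]
Then
\[
v^2+e(F)-2h(F)\le\sigma(M)+\sum_{j=1}^r\kappa(C_j,v).
\]
\end{proposition}

\begin{proof}
Summing $F$ with $P_+$ preserves the hypotheses and the number $e-2h$. We may
therefore assume that $h=h(F)=2g+1$ with $g\ge1$. Write $e=e(F)$.

\smallskip\noindent\emph{The surgery.}
Choose a one-sided simple closed curve $\gamma\subset F$ with orientable
complement, and a one-sided simple closed curve $\gamma_0\subset P_+\subset
S^4$. The normal bundle of each curve in its $4$-manifold splits as
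$\lambda\oplus(\lambda\oplus\R)$, where $\lambda$ is the M\"obius line bundle.
The first summand is tangent to the surface, and the rest is normal to it.
Choose small tubular neighborhoods that meet the surfaces in the M\"obius bands
given by the first summand. There is an isomorphism of the two normal bundles
that respects the splittings. Changing its sign on $\R$ if necessary, we may
assume that it reverses the orientation of the total space. Use it to form the
pair
\[
(M',G)=\bigl((M,F)\setminus\nu(\gamma)\bigr)\cup
\bigl((S^4,P_+)\setminus\nu(\gamma_0)\bigr).
\]
The orientation of $M'$ agrees with that of both pieces.

The second piece is $D^2\times S^2$, so $M'$ is obtained from $M$ by surgery on
the null-homotopic curve $\gamma$. Consequently
\[
\sigma(M')=\sigma(M),\qquad b^+(M')=r+2 .
\]
The meridian sphere $S$ of $\gamma$ has $S^2=0$, and there is a class
$d\in H_2(M')$ with $d\cdot S=1$. The classes orthogonal to $S$ are exactly
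those that come from $M\setminus\nu(\gamma)$.

The surface $G$ is obtained from $F$ by replacing a M\"obius band with a disk.
It is therefore orientable of genus $g$. It meets
$\partial\nu(\gamma)=S^1\times S^2$ in one circle that double covers $S^1$, so
we may orient it to have $G\cdot S=2$. The summands $\R$ give nowhere-zero
normal fields on the two M\"obius bands, and we choose their signs to match
under the gluing. Extend them generically over $F$ and $P_+$. All the zeros lie
outside the bands, and the two fields fit together to give a normal field on
$G$. Counting zeros gives
\[
G^2=e(F)+e(P_+)=e+2 .
\]

\smallskip\noindent\emph{The characteristic class.}
Represent $v$ by a cycle in $M\setminus\nu(\gamma)$, and let $v'\in H_2(M')$ be
its class. For an integer $i$ put
\[
c=v'+iS-G .
\]
If $x$ is a cycle in $M\setminus\nu(\gamma)$, then
$c\cdot x\equiv v\cdot x+F\cdot x\equiv x\cdot x\pmod 2$. Such cycles, together
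with $d$, generate $H_2(M')$. Hence $c$ is characteristic for all $i$ of one
parity. For these $i$ the number
\[
y=\tfrac12(c\cdot G+G^2)=\tfrac12\,v'\cdot G+i
\]
is an integer, and it runs through a residue class modulo two. Choose $i$ so
that $y=g$ or $y=g+1$. Since $(v'+iS)^2=v^2$ and $(v'+iS)\cdot G=2y$, we have
\begin{equation}\label{square}
c^2=v^2-4y+e+2\ \ge\ v^2+e-2h .
\end{equation}
Also $c\cdot G=2y-(e+2)<0$, because $2y\le h+1$ and $e\ge h$. Thus
\[
G^2-|c\cdot G|=2y\ge2g>\max\{0,-\chi(G)\},
\]
which says that $\kappa(G,c)=0$.

The surfaces $C_j$, $U$ and $U'$ lie in $M\setminus\nu(\gamma)$ and miss both
$G$ and $S$. So $c$ pairs with them exactly as $v$ does. Apply
Proposition~\ref{oriented} to $M'$ with the $r+1$ surfaces $C_1,\dots,C_r,G$.
Combined with \eqref{square}, it gives the result.
\end{proof}

\section{The main theorems}

\begin{proof}[Proof of Theorem~\ref{TA}]
Part (1) was proved in Section~\ref{construction}.

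For (2), put $F=\Sigma_k\cs K$ and $F'=\Sigma_k'\cs K'$. Suppose that they are
isotopic and that $w(K)<k$. A general fiber meets $F$ in one point, and the
image under $\tau$ of a general fiber meets $F'$ in one point. By
Lemma~\ref{spheres} there is a sphere $U$ in the complement of $F$ representing
$2B$, and a sphere in the complement of $F'$ representing $2B'$. The isotopy
carries the latter to a homologous sphere $U'$ in the complement of $F$.

By \eqref{excess} we have $e(F)-2h(F)>\epsilon$, and in particular
$e(F)\ge h(F)$. Since $F\equiv D$ modulo two and $u+D$ is characteristic,
\eqref{numbers} shows that Proposition~\ref{nonoriented} applies with $r=0$ and
$v=u$. It gives
\[
e(F)-2h(F)\le\sigma(Z)-u^2=\epsilon,
\]
a contradiction.

In (3) we have $w(K)=g+q$, so the condition is necessary by (2). Suppose that
$g+q\ge k$. We use the classical relation
\[
P_+\cs T^2\cong P_+\cs P_+\cs P_-
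\]
between unknotted surfaces in $S^4$; see \cite{Viro,Kamada}. It is obtained by
sliding one foot of the handle around the crosscap. This relation, followed by
$k$ applications of Lemma~\ref{move}, gives isotopies
\begin{align*}
\Sigma_k\cs K&\cong\Gamma_{4k+\epsilon}\cs(g+p+1)P_+\cs(g+q)P_-\\
&\cong D\cs(g+p+k+1)P_+\cs(g+q-k)P_- .
\end{align*}
Since $\tau$ preserves $D$ and the orientation of $Z$, the last surface is
isotopic to its image under $\tau$. Hence $\Sigma_k\cs K$ is isotopic to
$\tau(\Sigma_k\cs K)\cong\Sigma_k'\cs K$.
\end{proof}

\begin{remark}
The proof shows that Proposition~\ref{nonoriented} is sharp. It also shows that
when $w(K)<k$, no diffeomorphism acting trivially on homology carries
$\Sigma_k'\cs K'$ to $\Sigma_k\cs K$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{TB}]
The manifold $\sss$ has an orientation-reversing diffeomorphism, so we may
orient $X$ to have $b^+(X)=b$. Choose $b$ pairwise orthogonal classes of
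positive square in $H_2(X)$ and represent them by oriented surfaces. Tubing away
pairs of intersection points of opposite sign gives disjoint surfaces
$C_1,\dots,C_b$. Fix a characteristic class $c_0\in H_2(X)$, and put
\begin{equation}\label{constant}
A(n)=\sigma(X)-c_0^2+\sum_{j=1}^b\kappa(C_j\cs nT^2,c_0).
\end{equation}

Take $Z=\sss$. In $M=X\cs Z$ consider the links
\[
\Lambda_k=\Sigma_k\cup C_1\cup\dots\cup C_b,\qquad
\Lambda_k'=\Sigma_k'\cup C_1\cup\dots\cup C_b .
\]
They are topologically isotopic, since by Lemma~\ref{top} the isotopy in $Z$ may
be taken to be stationary on the ball used to form the sum.

Suppose that they become isotopic after at most $n$ internal stabilizations of
each component. Let $F=\Sigma_k\cs gT^2$, with $g\le n$, be the non-orientable
component of the first stabilized link. As in the previous proof,
Lemma~\ref{spheres} and the isotopy give spheres $U$ and $U'$ representing $2B$
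and $2B'$ in the complement of this entire link. The surface $F$ lies in the
simply-connected summand, and $b^+(M)=b+1$. If $g<k$, then $e(F)\ge h(F)$ by
\eqref{excess}, so Proposition~\ref{nonoriented} applies with $v=c_0+u$. As
$v^2=c_0^2-2$ and $v\cdot C_j=c_0\cdot C_j$, it gives
\begin{equation}\label{final}
4(k-g)\le A(n).
\end{equation}
The right side does not depend on $k$. So for $k>n+|A(n)|/4$ there is no such
isotopy.

If $b=0$, then the intersection form of $X$ is negative-definite or has rank
zero. By Donaldson's theorem, which holds for any fundamental group, it is
diagonal, \cite{Don}. We may then choose $c_0$ with $c_0^2=\sigma(X)$, so that
$A(n)=0$. Now \eqref{final} rules out every $g<k$. On the other hand,
$\Sigma_k\cs kT^2$ and $\Sigma_k'\cs kT^2$ are isotopic in $Z$ by
Theorem~\ref{TA}. By general position this isotopy may be taken to miss a ball,
so it also takes place in $M$. The distance is therefore exactly $k$.
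\end{proof}

\section{Extensions}

\begin{proof}[Proof of Corollary~\ref{rational}]
A rational surface other than $\cptwo$ is diffeomorphic to
$\cptwo\cs\cptwobar$ or to $m\cptwobar\cs(\sss)$ for some $m\ge0$. Apply
Theorem~\ref{TA} in the first case, and Theorem~\ref{TB} with $b=0$ in the
second.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{universal}]
Take $\Sigma_k$ and $\Sigma_k'$ with $k>w(K)$.
\end{proof}

The surgery in the proof of Proposition~\ref{nonoriented} turns a projective
plane into a sphere at the cost of one more $S^2$-bundle summand. This suggests
the orientable examples, although it is simpler to describe them homologically.

\begin{proof}[Proof of Theorem~\ref{TC}]
Let $Y=(\sss)\cs(\sss)$, with standard hyperbolic bases $A_0,B_0$ and $A_1,B_1$
for the two summands. Wall proved that every automorphism of the intersection
form of $Y$ is induced by a diffeomorphism, \cite{Wall}. For $k\ge1$ put
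\[
a=A_0+B_0+3kA_1+2B_1,\qquad \beta=2B_0-A_1,\qquad \beta'=2A_0-A_1 .
\]
Then $a^2=12k+2$, and the ordered set
\[
a-(6k+1)B_0,\quad B_0,\quad 3kB_0-B_1,\quad \beta
\]
has the same intersection matrix as $A_0,B_0,A_1,B_1$. Choose a diffeomorphism
carrying the standard basis to this one. It takes the section
$\Gamma_{12k+2}$ of the first summand to a sphere $R_k$ that represents $a$ and
has simply-connected complement. It takes the sphere $B_1$ to a sphere that
represents $\beta$ and misses $R_k$.

Let $\rho$ be a diffeomorphism that exchanges $A_0$ and $B_0$ and fixes $A_1$
and $B_1$. Put $R_k'=\rho(R_k)$. Since $\rho_*\beta=\beta'$, the complement of
$R_k'$ contains a sphere representing $\beta'$. Also $\rho_*a=a$. Let
$L=a^\perp$. Every element of $L^*$ is the orthogonal projection of a class
$x\in H_2(Y)$, and $\rho$ changes that projection by $\rho_*x-x\in L$. So $\rho$
acts trivially on $L^*/L$. With $C_j$ and $c_0$ as in the proof of
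Theorem~\ref{TB}, Lemma~\ref{top} shows that the links
\[
R_k\cup C_1\cup\dots\cup C_b\quad\text{and}\quad R_k'\cup C_1\cup\dots\cup C_b
\]
are topologically isotopic in $X\cs Y$.

Take $k\ge n$, and suppose that the links become isotopic after at most $n$
internal stabilizations of each component. Then the complement of the first
stabilized link contains spheres $U$ and $U'$ representing $\beta$ and $\beta'$.
They have self-intersection zero, and $U\cdot U'=4$. The class
\[
c=c_0-2B_0-2kA_1-2B_1
\]
is characteristic and satisfies
\[
c^2=c_0^2+8k,\qquad c\cdot U=2,\qquad c\cdot U'=-2,\qquad c\cdot a=-10k-2 .
\]
Since $a^2-|c\cdot a|=2k$, we have $\kappa(R_k\cs gT^2,c)=0$ for all $g\le n$.
Apply Proposition~\ref{oriented} to the $b+1$ components of the stabilized link.
It gives $8k\le A(n)$, with $A(n)$ as in \eqref{constant}. This is false for
large $k$.
\end{proof}

\end{document}
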